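\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\sets}[1]{[\![#1]\!]}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
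\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}

\title{The Borel--Weil theorem for spaces of simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_{n,r}$ be the compactification of the space of simplices with
$n$ labeled vertices that records all faces with at most $r$ vertices.
We prove, in every characteristic, that the Borel--Weil theorem for
generalized Schur modules holds on $X_{n,r}$ if and only if $n\leq 4$
or $r\leq 2$.  In these cases we also show that the modules have good
filtrations, and we compute their characters.
\end{abstract}

\maketitle

\section{Introduction}

In this article we determine the spaces of simplices on which there is
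a Borel--Weil theorem for generalized Schur modules.  Van der Kallen
and Magyar proved such a theorem for Schubert's space of triangles
\cite{vdKM}.  The prospect of going further was one of the reasons that
led Babson, Gunnells, and Scott to construct the smooth space
$\widetilde X$ of complete tetrahedra \cite{BGS1} and to compute its
cohomology ring \cite{BGS2}.  We prove the theorem for tetrahedra and
for the $1$-skeleta of simplices of any dimension, and we show that it
is false in all larger cases.

We first describe the objects involved.  Let $W$ be a vector space of
dimension $N\geq n$ over an algebraically closed field $\Bbbk$, and let
$V=W^*$.  Given $n$ independent points $x_1,\dots,x_n$ of $\bbP(W)$,
each nonempty subset $I$ of $\sets n=\{1,\dots,n\}$ determines a face
$x_I\in\Gr(|I|,W)$.  If $\cJ$ is a family of such subsets, the closure
of the set of tuples $(x_I)_{I\in\cJ}$ is the \emph{configuration
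variety} $X_\cJ$.  We write $X_{n,r}$ when $\cJ$ consists of all
subsets of size at most $r$.  For $N=4$, the variety $X_{4,3}$ is the
canonical space of tetrahedra, and $\widetilde X$ is a resolution of
it.

A \emph{diagram} $D$ with $n$ rows is a finite list of nonempty subsets
of $\sets n$, called its \emph{columns}.  It determines a
configuration variety $X_D$ and a product $L_D$ of Pl\"ucker line
bundles.  It also determines the \emph{Schur module} $S_D$.  This is
the $\GL(V)$-module spanned by the products of minors of a generic
$N\times n$ matrix that have, for each column $I$ of $D$, one factor
with column set $I$.  When $D$ is a Young diagram, $X_D$ is a flag
variety.  A Borel--Weil theory on $X=X_{n,r}$ should provide the
following, for every $D$ with $n$ rows and columns of size at most $r$:
\begin{enumerate}
\item[(a)] $H^0(X,L_D)=S_D$;
\item[(b)] $H^i(X,L_D)=0$ for $i>0$;
\item[(c)] $X_D$ is projectively normal with respect to $L_D$, and has
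rational singularities if $\operatorname{char}\Bbbk=0$; and
\item[(d)] $S_D$ has a good filtration, that is, a filtration whose
factors are Schur modules of Young diagrams.
\end{enumerate}
Our main result (Theorems~\ref{thm:graphs}, \ref{thm:four},
and~\ref{thm:five}) decides when this is so.

\begin{thm}
Let $\Bbbk$ have any characteristic.  If $n\leq 4$ or $r\leq 2$, then
\textup{(a)--(d)} hold on $X_{n,r}$ for all $D$.  If $n\geq 5$ and
$r\geq 3$, then \textup{(a)} and \textup{(c)} fail for some $D$.  In
particular, the configuration variety of the five-row diagram with
columns
\[
1,\ 2,\ 3,\ 4,\ 125,\ 134,\ 145,\ 234,\ 235,\ 345
\]
is not normal.
\end{thm}

Over $\bbC$, this computes the cohomology of every nonnegative
combination of the special position divisors on $\widetilde X$
(Corollary~\ref{cor:BGS}).  Our second result
(Theorem~\ref{thm:character} and Corollary~\ref{cor:specht}) concerns
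the modules themselves, and the Specht modules of the symmetric group
that James and Peel attached to diagrams \cite{JP}.

\begin{thm}
Suppose that $D$ has at most four rows, or at most two boxes in each
column.  Then the character of $S_D$ is independent of $\Bbbk$, and is
given by an explicit sum over nested families of sets of rows.  The
Specht modules of $D$ and of its transpose have Specht series, with
multiplicities independent of $\Bbbk$.
\end{thm}

Like Weyl's formula, ours has signs.  We do not obtain a positive rule
for the multiplicities.

The closest earlier results are those of Magyar for northwest and
strongly separated diagrams \cite{Mag1,Mag2}, and those of van der
Kallen and Magyar for three rows \cite{vdKM}.  Both rest on Frobenius
splitting.  There are also combinatorial treatments of column-convex
diagrams \cite{RS} and of forests \cite{Liu}.  For $r=2$ the local
geometry is that of a product of ideals of linear forms, studied by
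Conca and Herzog \cite{CH}.  Eur, Fink, and Larson have proved
analogues of (a) and (b) for wonderful varieties of hyperplane
arrangements \cite{EFL}.  Our proofs are independent of these results.

In place of Frobenius splitting we use an argument in the spirit of
Castelnuovo--Mumford regularity.  On the Fulton--MacPherson space
\cite{FM}, we resolve $L_D$ by negative line bundles with poles along
the boundary.  These bundles do have higher cohomology, but by removing
the poles one at a time we show that it occurs in degrees too low to
contribute.  This settles $r=2$.  To add the four planes of a
tetrahedron, we form a complete intersection over the
Fulton--MacPherson space.  It has one unwanted component, which was
observed in \cite{BGS1}: four points on a line and four planes through
it, with no condition on the cross-ratios.  We remove this component by
linkage.  With five vertices, a similar cross-ratio condition has two
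solutions, and this produces the counterexample.

The paper is arranged as follows.  Section~\ref{s:background} collects
facts about Schur modules and good filtrations.  In
Section~\ref{s:lines} we prove the basic estimate and treat $r\leq2$,
and in Section~\ref{s:tetrahedra} we treat $n\leq 4$.  The characters
are computed in Section~\ref{s:characters}.  Section~\ref{s:five}
contains the counterexample.

\section{Background}\label{s:background}

\subsection{Schur modules}
We assume $N\geq\max(n,2)$.  Projective spaces and bundles parameterize
lines.  We write $x_I$ both for a point of $\Gr(|I|,W)$ and for the
tautological subbundle, and we omit pull-backs from the notation.  For
$D=(I_1,\dots,I_c)$, put
\[
L_D=\bigotimes_j(\det x_{I_j})^{-1},\qquad
M_D=\bigotimes_j\Wedge^{|I_j|}V .
\]
Thus $M_D$ is the space of sections of $L_D$ on the product of
Grassmannians.  Evaluation on the vectors $\bigwedge_{i\in I_j}w_i$
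maps $M_D$ to the polynomials in $(w_1,\dots,w_n)\in W^n$, and $S_D$ is
the image.  Hence $S_D$ is also the image of $M_D\to H^0(Y,L_D)$, for
any variety $Y$ that maps onto $X_D$.  (In \cite{Mag1} this module is
called the Weyl module of $D$.)  For the Young diagram of $\lambda$ it
is the induced module $\nabla_\lambda(V)$, whose character is the Schur
function $s_\lambda$.

\subsection{Good filtrations}\label{ss:good}
Let $G=\SL(V)$.  Until Section~\ref{s:characters}, all global sheaves,
complexes, and morphisms are $G$-equivariant.  A finite-dimensional
$G$-module is \emph{good} if it has a good filtration.  We use the
following facts \cite[II.4]{Jan}.
\begin{itemize}
\item A module $M$ is good if and only if
$\Ext^i_G(\nabla_\lambda^*,M)=0$ for all $\lambda$ and all $i>0$.
\item Tensor products of good modules are good, and so is the quotient
of a good module by a good submodule.
\item Exterior and symmetric powers of $V$ and $W$ are good, and so is
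the kernel of $W^{\otimes b}\to\Sym^bW$.
\end{itemize}
A surjection of good modules with good kernel will be called a
\emph{good surjection}.  Composites and tensor products of good
surjections are good surjections.

We call a bounded complex $C$ with finite-dimensional cohomology
\emph{good} if $H^i(C)=0$ and $\Ext^i_G(\nabla^*_\lambda,C)=0$ for all
$\lambda$ and all $i>0$.  In a derived category, an \emph{extension} of
a set of objects means an object built from them by finitely many
extensions, with no shifts.  For example, a bounded complex is an
extension of the objects $C^{-i}[i]$.  Good complexes are closed under
extensions, under the shift $[1]$, and under tensor product with a good
module.

For an exact sequence $0\to\cE'\to\cE\to\cE''\to0$ of vector bundles,
we have the following resolutions in any characteristic
\cite[V.1]{ABW}, where $\Div^i$ denotes the divided power:
\begin{gather}
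\cdots\to\Div^i\cE'\otimes\Wedge^{j-i}\cE\to\cdots\to\Wedge^j\cE
\to\Wedge^j\cE''\to0,\label{eq:wedge}\\
\cdots\to\Wedge^i\cE'\otimes\Sym^{j-i}\cE\to\cdots\to\Sym^j\cE
\to\Sym^j\cE''\to0.\label{eq:sym}
\end{gather}

\subsection{Models}
We will not work on the singular varieties $X_\cJ$ directly.

\begin{definition}
A \emph{model} for $\cJ$ is a normal projective $G$-variety $Y$, with
rational singularities if $\operatorname{char}\Bbbk=0$, together with a
surjection $Y\to X_\cJ$ having the following property.  For every $D$
with columns in $\cJ$, the map $M_D\to H^0(Y,L_D)$ is a good
surjection, and $H^i(Y,L_D)=0$ for $i>0$.
\end{definition}

\begin{proposition}\label{prop:model}
If $\cJ$ has a model and $\cJ'\subset\cJ$, then \textup{(a)--(d)} hold
on $X=X_{\cJ'}$ for all $D$ with columns in $\cJ'$.
\end{proposition}

\begin{proof}
We have $H^0(Y,L_D)=S_D$, which gives (d).  Let $f\colon Y\to X$ be the
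projection, and let $L$ be the ample bundle given by the diagram that
lists each member of $\cJ'$ once.  For $k\gg0$, the sheaves
$R^if_*\cO_Y\otimes L^k$ are globally generated, with spaces of
sections $H^i(Y,L^k)$.  These spaces vanish for $i>0$, and all of
$H^0(Y,L^k)$ comes from $X$.  Hence $Rf_*\cO_Y=\cO_X$.  This gives (a)
and (b), and shows that $X$ is normal.  In characteristic $0$, the
equality $Rf_*\cO_Y=\cO_X$ also transfers rational singularities from
$Y$ to $X$ \cite[Theorem~1]{Kov}.  Finally take $X=X_D$.  By (a), the
section ring of $L_D$ is generated in degree one, and (c) follows.
\end{proof}

\section{Points and lines}\label{s:lines}

\subsection{Blow-ups of diagonals}
Put $P=\bbP(W)$, and let $\ell_i\subset W\otimes\cO$ be the
tautological line bundle on the $i$th factor of $P^n$.  For
$S\subset\sets n$ with $|S|\geq2$, let $\Delta_S$ be the diagonal on
which the points labeled by $S$ coincide.

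Let $\cS$ be a family of such subsets that is closed under passing to
supersets.  Blow up the proper transforms of the $\Delta_S$, $S\in\cS$,
in any order in which each set precedes its subsets.  The result
$P_\cS$ is smooth, and is the blow-up of the product of the ideals of
the $\Delta_S$.  The exceptional divisors $E_S$ have normal crossings.
A set of them meets if and only if its indices are \emph{nested}, which
means that any two are disjoint or comparable
\cite[Theorems~1.2 and~1.3]{Li}.  The largest family gives the
Fulton--MacPherson space $F=P[n]$.  On $F$, the ideal of $\Delta_{ij}$
pulls back to $\cO(-\sum_{S\ni i,j}E_S)$ \cite{FM}.

Suppose $S$ is a minimal member of $\cS$, and put
$\cS^-=\cS\smallsetminus\{S\}$.  Collapse $S$ to a single label $*$.
Let $\cS/S$ be the family of images $T/S$ of those $T\in\cS^-$ that
contain $S$ or are disjoint from it.  This family is again closed under
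supersets.  The following facts are standard.

\begin{lemma}\label{lem:center}
The variety $P_\cS$ is the blow-up of $P_{\cS^-}$ along a smooth
subvariety $C\cong P_{\cS/S}$ with normal bundle
\[
N_C=\bigl((W/\ell_*)\otimes\ell_*^{-1}\bigr)^{\oplus(|S|-1)}
\otimes\cO\Bigl(-\sum_{T\supsetneq S}E_{T/S}\Bigr).
\]
For $T\in\cS^-$, the divisor $E_T$ pulls back to $E_T$.  It restricts
to $E_{T/S}$ on $C$ if $S$ and $T$ are nested, and misses $C$
otherwise.
\end{lemma}

\begin{proof}
Follow the proper transform of $\Delta_S$ through the construction of
$P_{\cS^-}$, using \cite[Proposition~2.8 and Lemma~2.9]{Li}.  If
$T\supsetneq S$, it contains the center indexed by $T$.  It is then
blown up along that center, and its normal bundle is twisted by
$\cO(-E_T)$.  If $T\cap S=\varnothing$, it meets the center
transversally.  It is blown up along the intersection, and its normal
bundle is pulled back.  In the remaining case, it has already been
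separated from the center by the blow-up indexed by $S\cup T$.  No
center lies in an earlier exceptional divisor, so $E_T$ pulls back to
$E_T$.
\end{proof}

\subsection{Line bundles with poles}
For a vector $u$ indexed by the labels, we write
$u(S)=\sum_{i\in S}u_i$.

\begin{definition}
A line bundle
\[
\cL=\bigotimes_i\ell_i^{u_i}\otimes\cO\Bigl(\sum_{S\in\cS}p_SE_S\Bigr)
\]
on $P_\cS$ is \emph{admissible} if the $u_i$ and $p_S$ are nonnegative,
and if for each $S\in\cS$
\begin{enumerate}
\item[(i)] $p_S\leq u(S)$, and
\item[(ii)] $p_S\geq p_{S_1}+\dots+p_{S_k}$ for all pairwise disjoint
members $S_1,\dots,S_k\subset S$ of $\cS$.
\end{enumerate}
Its \emph{weight} is $\sum u_i$.
\end{definition}

Tensor products of admissible bundles are admissible, and the weights
add.  We will show that a bundle of weight $w\geq1$ has cohomology only
in degrees less than $w$.  We begin with projective bundles.

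\begin{lemma}\label{lem:projective}
Let $\rho$ be the projection of a projective bundle $\bbP(\cE)$, and
let $q\geq1$.  Then $R\rho_*\cO(-q)[q-1]$ is an extension of objects
\[
\Wedge^{j_1}\cE\otimes\dots\otimes\Wedge^{j_s}\cE\,[t],\qquad
j_1+\dots+j_s=q,\quad t\geq0 .
\]
\end{lemma}

\begin{proof}
Let $c$ be the rank of $\cE$.  The object is zero if $q<c$, and is
$\Wedge^c\cE\otimes\Div^{q-c}\cE[q-c]$ otherwise.  For $j\geq1$, the
sequence \eqref{eq:wedge} with $\cE'=\cE$ shows that $\Div^j\cE[j]$ is
an extension of the objects $\Div^i\cE\otimes\Wedge^{j-i}\cE[i+1]$ with
$i<j$.  The lemma follows by induction on $j$.
\end{proof}

\begin{proposition}\label{prop:estimate}
Let $\cL$ be admissible of weight $w$.  Then $\RG(\cL)[w]$ is good.  If
$w\geq1$, then $\RG(\cL)[w-1]$ is good.
\end{proposition}

\begin{proof}
If $w=0$, then $\cL=\cO$ and $\RG(\cL)=\Bbbk$.  So it suffices to prove
the second statement.  We use induction on $|\cS|$, for all sets of
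labels at once.  If $\cS$ is empty, apply Lemma~\ref{lem:projective}
with $\cE=W$ to each factor with $u_i>0$, and use the K\"unneth
formula.

Otherwise let $S\in\cS$ be minimal, and let $\cL^-$ be the admissible
bundle on $P_{\cS^-}$ obtained by omitting $p_SE_S$.  Its pull-back is
a subsheaf of $\cL$ and has the same cohomology as $\cL^-$, to which
the induction hypothesis applies.  The quotient is filtered by the
bundles $\cL^-\otimes\cO(-q)$ on $E_S=\bbP(N_C)$, for $1\leq q\leq p_S$.
We must show that
\begin{equation}\label{eq:piece}
\RG\bigl(E_S,\cL^-\otimes\cO(-q)\bigr)[w-1]
\end{equation}
is good.

By Lemma~\ref{lem:projective}, the complex \eqref{eq:piece} is an
extension of objects $\RG(C,\cL^-\otimes\cE)[w-q+t]$, where $t\geq0$
and $\cE$ is a tensor product of exterior powers of $N_C$ of total
degree $q$.  By Lemma~\ref{lem:center}, $\cE$ is a direct sum of tensor
products of exterior powers of $W/\ell_*$, twisted by
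$\ell_*^{-q}(-q\sum_{T\supsetneq S}E_{T/S})$.  By \eqref{eq:wedge},
each such tensor product is an extension of objects
$M\otimes\ell_*^i[i]$, with $M$ a good module and $i\geq0$.  Hence
\eqref{eq:piece} is an extension of objects
\[
M\otimes\RG(C,\cL')[w-q+i+t],
\]
where $\cL'$ is the line bundle on $C=P_{\cS/S}$ with
\[
u'_*=u(S)-q+i,\qquad p'_{T/S}=p_T-q\quad\text{for }T\supsetneq S,
\]
and with the other exponents unchanged.  Its weight is $w-q+i$.  By
induction, it remains only to check that $\cL'$ is admissible.

The new exponents are nonnegative, because $q\leq p_S\leq u(S)$ and
$p_S\leq p_T$.  Nothing changes for sets disjoint from $S$, so let
$T\supsetneq S$.  Condition (i) reads $p_T-q\leq u(T)-q+i$, which
holds.  For (ii), take disjoint members of $\cS/S$ inside $T/S$.  If
one of them contains $*$, both sides of the original inequality have
dropped by $q$.  If none does, adjoin $S$ to them in the original
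inequality and use $q\leq p_S$.
\end{proof}

\subsection{Presentations}\label{ss:presentations}
Let $\cC$ be the class of complexes on $F$ that are extensions of
objects $M\otimes\cL[w]$, where $M$ is a good module and $\cL$ is
admissible of weight $w\geq1$.  A \emph{presentation} of a complex
$\cA$ on $F$ is a morphism $M\otimes\cO_F\to\cA$, with $M$ a good
module, whose cone lies in $\cC$.

\begin{proposition}\label{prop:presentation}
Derived tensor products of presentations are presentations.  If
$M\otimes\cO_F\to\cA$ is a presentation and $H^i(F,\cA)=0$ for $i<0$,
then $H^i(F,\cA)=0$ for $i>0$, and $M\to H^0(F,\cA)$ is a good
surjection.
\end{proposition}

\begin{proof}
If two presentations have cones $K$ and $K'$, then the cone of their
tensor product is an extension of $K\otimes M'$, $M\otimes K'$, and
$K\otimes K'$.  All of these lie in $\cC$.  For the second statement,
$\RG(K)[-1]$ is good by Proposition~\ref{prop:estimate}.  In
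particular $H^i(F,K)=0$ for $i\geq0$.  The long exact sequence now
gives the vanishing and the surjectivity, and identifies $\RG(K)[-1]$
with the kernel.
\end{proof}

For $k\notin I$, define
\[
\ell_{k|I}=\ell_k\otimes\cO\Bigl(\sum_{k\in S,\ S\cap I\neq\varnothing}E_S\Bigr).
\]
This bundle is admissible of weight $1$.  The map $\ell_j\to W/\ell_i$
has zero scheme $\Delta_{ij}$ on $P^n$, so on $F$ it extends to an
embedding of $\ell_{j|i}$ as a subbundle.  Hence the line $x_{ij}$ is
defined on all of $F$, and there is an exact sequence
\begin{equation}\label{eq:line}
0\to\ell_i\to x_{ij}\to\ell_{j|i}\to0 .
\end{equation}

Suppose that the columns of $D$ have size at most $2$.  Let $d_i$ be
the length of the $i$th row, and let $e_S$ be the number of columns of
size $2$ contained in $S$.  Then \eqref{eq:line} gives
\begin{equation}\label{eq:LD}
L_D=\bigotimes_i\ell_i^{-d_i}\otimes\cO\Bigl(-\sum_Se_SE_S\Bigr).
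\end{equation}

\begin{theorem}\label{thm:graphs}
The space $F$ is a model for the family of subsets of size at most $2$.
Hence \textup{(a)--(d)} hold on $X_{n,r}$ for $r\leq2$.  The module
$S_D$ consists of all forms of multidegree $(d_1,\dots,d_n)$ that
vanish to order at least $e_S$ along each $\Delta_S$.
\end{theorem}

\begin{proof}
Let $|I|\leq2$.  The map $\Wedge^{|I|}V\otimes\cO\to(\det x_I)^{-1}$ is
the same as
\[
\Wedge^{N-|I|}W\otimes\cO\to\Wedge^{N-|I|}(W/x_I).
\]
By \eqref{eq:wedge}, its cone is an extension of the objects
$\Div^ax_I\otimes\Wedge^{N-|I|-a}W[a]$ with $a\geq1$.  By
\eqref{eq:line}, the bundle $\Div^ax_I$ is filtered by admissible
bundles of weight $a$.  So this map is a presentation.  Therefore
$M_D\otimes\cO\to L_D$ is a presentation, and
Propositions~\ref{prop:presentation} and~\ref{prop:model} apply.  The
last statement follows from \eqref{eq:LD}, because the order of a form
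along $E_S$ is its multiplicity along $\Delta_S$.
\end{proof}

\section{Tetrahedra}\label{s:tetrahedra}

In this section $n=4$.  We take $N=4$ until the last step of the proof
of Theorem~\ref{thm:four}.

\subsection{A complete intersection}
For each triple $I=\{i<j<k\}$, the planes containing $x_{ij}$ form a
$\bbP^1$-bundle over $F$.  Let $\pi\colon\mathbf P\to F$ be the fiber
product of these four bundles.  It carries tautological planes $x_I$
and line bundles $H_I=W/x_I\cong(\det x_I)^{-1}$.

The map $\ell_k\to W/x_{ij}$ vanishes on $E_S$ whenever $S$ contains
$k$ and meets $\{i,j\}$.  It therefore extends to a map
\[
\varphi_I\colon\ell_{k|ij}\to W/x_{ij}.
\]
Composing with the projections to the $H_I$, we obtain a section
$\sigma$ of the rank $4$ bundle
$\cN=\bigoplus_I\ell_{k|ij}^{-1}\otimes H_I$ on $\mathbf P$.  Let $Z$
be its zero scheme.  The map $Z\to F$ is an isomorphism over the
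nondegenerate tetrahedra, and we let $Y\subset Z$ be the closure of
this open set.  Then $Y$ maps onto $X_{4,3}$.

Let $U$ be the tautological bundle on $\Gr=\Gr(2,W)$, and put
$\delta=\det U^*$.  Let $B\subset F$ be the locus where all six lines
coincide, and put $B'=\pi^{-1}(B)$.  As we will see, $B$ is the
relative Fulton--MacPherson space of four points in the fibers of
$\bbP(U)\to\Gr$.

\begin{proposition}\label{prop:linkage}\leavevmode
\begin{enumerate}
\item[(i)] The scheme $Z$ has codimension $4$ in $\mathbf P$, and its
components are $Y$ and $B'$.
\item[(ii)] The variety $Y$ is normal, and has rational singularities
if $\operatorname{char}\Bbbk=0$.
\item[(iii)] The kernel of $\cO_Z\to\cO_Y$ is the line bundle
\[
\cK=\omega_{B/\Gr}\otimes\bigotimes_i\ell_i^{-1}\otimes\bigotimes_IH_I^{-1}
\]
on $B'$.
\end{enumerate}
\end{proposition}

\subsection{Local equations}
To prove Proposition~\ref{prop:linkage}, we need coordinates along the
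boundary of $F$.  Let $A$ be the Fulton--MacPherson space of four
points $\xi_1,\dots,\xi_4$ on the affine line.  Near a given point of
$A$, let $\epsilon_S$ be an equation for $E_S$, and put
\[
\tau_I=\prod_S\epsilon_S^{\max(|S\cap I|-1,\,0)}.
\]
Then $\xi_i-\xi_j$ is a unit times $\tau_{ij}$.  Let
$\cR_I\subset\cO_A^I$ be the sheaf of tuples $(\eta_i)$ for which all
the slopes $(\eta_i-\eta_j)/(\xi_i-\xi_j)$ are regular.  It contains
the sections $1$ and $\xi$, which form a basis when $|I|=2$.  Put
$\cR=\cR_{\sets4}$.

\begin{lemma}\label{lem:slopes}
The following hold, with all equalities up to units.
\begin{enumerate}
\item[(i)] The sheaf $\cR_I$ is locally free, its inclusion in
$\cO_A^I$ has determinant $\tau_I$, and $\cR\to\cR_I$ is onto.
\item[(ii)] Let $I=\sets4\smallsetminus\{l\}$.  Then
$c_l(\eta)=\det(1,\xi_i,\eta_i)_{i\in I}/\tau_I$ is a nowhere vanishing
linear form on the rank $2$ bundle $\cR/\langle1,\xi\rangle$.
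\item[(iii)] For $k\neq l$, we have $c_k\wedge c_l=\epsilon_{\{k,l\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k\notin I$.  The sets $S\ni k$ for which $E_S$ passes through the
given point form a chain.  So there is an $i\in I$ that lies in each of
them that meets $I$.  For every $j\in I$, the function $\tau_{jk}$ then
divides both $\tau_{ik}$ and, if $j\neq i$, $\tau_{ij}$.  It follows
that the extensions of $\eta\in\cR_I$ to $\cR_{I\cup\{k\}}$ are given
by $\eta_k=\eta_i+(\xi_k-\xi_i)m$, with $m$ an arbitrary regular
function.  Since $\tau_{I\cup\{k\}}=\tau_I\tau_{ik}$, this proves (i)
by induction.

By (i), $c_l(\eta)$ is the determinant of $1,\xi,\eta$ in a basis of
$\cR_I$.  This gives (ii), because $1$ and $\xi$ are everywhere
independent.  For (iii), let $i,j$ be the other two labels, and
identify $\cR/\langle1,\xi\rangle$ with the subbundle
$\eta_i=\eta_j=0$.  On it $c_l=\eta_k\tau_{ij}/\tau_{ijk}$ and
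$c_k=\eta_l\tau_{ij}/\tau_{ijl}$, while
$\eta_k\wedge\eta_l=\tau_{ijkl}/\tau_{ij}$.  Hence
\[
c_k\wedge c_l=\frac{\tau_{ijkl}\,\tau_{ij}}{\tau_{ijk}\,\tau_{ijl}} .
\]
The exponent of $\epsilon_S$ here is $0$ if $S$ meets $\{i,j\}$, and is
$1$ if $S=\{k,l\}$.
\end{proof}

Choose coordinates on $W$.  Let $F_\xi\subset F$ be the open set where
$x_i=(1:\xi_i:\eta_i:\zeta_i)$ and each $x_{ij}$ projects
isomorphically to the first two coordinates.  As the coordinates vary,
these sets cover $F$.  On $F_\xi$ the function $\xi_i-\xi_j$ generates
the ideal of $\Delta_{ij}$, and the same is true on the total space of
$\cR\oplus\cR$.  The universal property of blowing up now gives
mutually inverse maps, which identify $F_\xi$ with this total space
through $(\xi,\eta,\zeta)$.  The locus $B$ is given by
$\eta,\zeta\in\langle1,\xi\rangle$, which justifies its description
above.  If we trivialize $W/x_{ij}$ by the last two basis vectors, then
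the map $\varphi_I$ for the triple omitting $l$ is a unit times
$(c_l(\eta),c_l(\zeta))$.

\begin{proof}[Proof of Proposition~\ref{prop:linkage}]
The pairs $\{k,l\}$ for which $E_{\{k,l\}}$ passes through a given
point are disjoint.  For the local computation we may assume that they
are among $\{1,2\}$ and $\{3,4\}$.  By Lemma~\ref{lem:slopes}, after
shrinking $A$ and rescaling, $c_1$ and $c_3$ form a basis and
\[
c_2=c_1+sc_3,\qquad c_4=c_3+tc_1 .
\]
Here $s$ and $t$ are equations for $E_{\{1,2\}}$ and $E_{\{3,4\}}$, and
$1-st$ is a unit.

After a general linear change of $(\eta,\zeta)$, the four planes
correspond near our point of $\mathbf P$ to vectors $(1,y_l)$ in
$W/x_{ij}$.  The equations of $Z$ are then $c_l(\zeta)=y_lc_l(\eta)$.
Put $u=c_1(\eta)$ and $v=c_3(\eta)$, and use the equations with $l=1,3$
to eliminate $c_1(\zeta)$ and $c_3(\zeta)$.  We are left with the
smooth $14$-dimensional variety
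$T=A\times\bbA^4\times\bbA^4_y\times\bbA^2_{u,v}$.  Consider the matrix
\[
\Phi=\begin{pmatrix}
y_1-y_2& s(y_3-y_2)\\
t(y_1-y_4)& y_3-y_4\\
v&-u
\end{pmatrix}.
\]
In $T$, the scheme $Z$ is cut out by the two maximal minors of $\Phi$
that involve the last row, and $B'$ is cut out by $u$ and $v$.  Let $g$
be the third minor, and let $Y_0$ be the scheme cut out by all three.
As sets, $Z=Y_0\cup B'$.

Let $Y_1\subset T\times\bbP^1$ be the scheme of kernel vectors of
$\Phi$.  It maps onto $Y_0$.  In the chart where the kernel vector is
$(w,1)$, we have $u=wv$, and the remaining equations are
\begin{equation}\label{eq:chart}
(y_1-y_2)w+s(y_3-y_2)=0,\qquad t(y_1-y_4)w+(y_3-y_4)=0.
\end{equation}
The other chart is symmetric to this one.  Where $1+tw\neq0$, the
second equation eliminates $y_4$.  The first then defines a variety
that is either smooth, or smooth over the quadric cone of dimension
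$3$.  Where $1+tw=0$, both $tw$ and $w+s$ are units.  The Jacobian of
\eqref{eq:chart} with respect to $y_1,y_2$ is then invertible.  Thus
$Y_1$ is normal and Gorenstein of pure dimension $12$, with rational
singularities in characteristic $0$.

From \eqref{eq:chart}, each of $v$, $w$, $w+s$, and $1+tw$ vanishes
only in codimension $\geq1$ on $Y_1$.  The complement of their zeros
maps isomorphically to an open subset of $F$.  So $Y_1$ and $Y_0$ are
irreducible of dimension $12$, and (i) follows.  By the Hilbert--Burch
theorem, $Y_0$ is Cohen--Macaulay.  The map $Y_1\to Y_0$ is an
isomorphism where $\Phi\neq0$, and has fiber $\bbP^1$ elsewhere.  The
locus $\Phi=0$ satisfies
\[
u=v=0,\quad y_1=y_2,\quad y_3=y_4,\quad s(y_3-y_1)=0,
\]
so it has codimension at least $3$ in $Y_0$.  By Serre's criterion
$Y_0$ is normal, and hence $Y_0=Y$ in this chart.  Moreover $Y_1\to Y$
contracts no divisor, so it pushes $\omega_{Y_1}$ forward to
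$\omega_Y$.  In characteristic $0$, a Cohen--Macaulay variety whose
dualizing sheaf is the direct image of that of a resolution has
rational singularities \cite[Lemma~5.12]{KM}.  This proves (ii).

The ideal of $Y$ in $Z$ is generated by $g$.  By Cramer's rule, $u$ and
$v$ annihilate $g$.  On the other hand, $g$ is nonzero on the integral
scheme $B'$.  So this ideal maps isomorphically to the ideal of the
divisor $g=0$ in $B'$.  Up to a unit, $g$ is the determinant of the
derivative $d\sigma\colon N_{B'/\mathbf P}\to\cN|_{B'}$.  Globally,
therefore,
\[
\cK=\det N_{B'/\mathbf P}\otimes\det\cN^{-1}
=\omega_B\otimes\omega_F^{-1}\otimes
\bigotimes_I\bigl(\ell_{k|ij}\otimes H_I^{-1}\bigr).
\]
Now $\omega_F=\bigotimes\ell_i^4\otimes\cO(\sum(3|S|-4)E_S)$.  The sum
of $\max(|S\cap I|-1,0)$ over the four triples is $2$, $5$, or $8$,
according as $|S|$ is $2$, $3$, or $4$.  Hence
\[
\bigotimes_I\bigl(\det x_{ij}\otimes\ell_{k|ij}\bigr)
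=\omega_F\otimes\bigotimes_i\ell_i^{-1}.
\]
On $B$ we have $\det x_{ij}=\delta^{-1}$.  Since
$\omega_{\Gr}=\delta^{-4}$, this gives (iii).  The identification is
equivariant, because $G$ has no nontrivial characters.
\end{proof}

\subsection{Cohomology}\label{ss:cohomology}
Let $D$ have $a_i$ columns $\{i\}$, a total of $m$ columns of size $2$,
and $b_I$ columns equal to the triple $I$.  Put $b=\sum b_I$, and let
$D'$ consist of the columns of size at most $2$.  When $N=4$, columns
of size $4$ only contribute a power of the determinant, and we omit
them.  For partitions $\alpha,\beta$ with at most two parts, put
\[
\lambda(\alpha,\beta)=
(\alpha_1+m+b+2,\ \alpha_2+m+b+2,\ \beta_1+2,\ \beta_2+2).
\]
Let $K_{\alpha\beta}$ be the product of the Kostka numbers of shapes
$\alpha$ and $\beta$ with contents $(a_i-1)_i$ and $(b_I-1)_I$,
respectively.  It is zero if some $a_i$ or $b_I$ is zero.

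\begin{lemma}\label{lem:K}
We have $H^i(B',\cK\otimes L_D)=0$ for $i>0$.  The module
$H^0(B',\cK\otimes L_D)$ has a good filtration with factors
$\nabla_{\lambda(\alpha,\beta)}$, each occurring $K_{\alpha\beta}$
times.
\end{lemma}

\begin{proof}
The variety $B$ is obtained from the fourth fiber power of $\bbP(U)$ by
blowing up smooth centers.  So $\omega_{B/\Gr}$ has derived direct
image $\delta^4\otimes\bigotimes\ell_i^2$ there.  Hence the derived
direct image of $\cK\otimes L_D$ on $\Gr$ is
\[
\delta^{m+4}\otimes\bigotimes_i\Sym^{a_i-1}U^*
\otimes\bigotimes_I\Sym^{b_I-1}(W/U),
\]
where $\Sym^{-1}=0$.  By Pieri's rule, this is filtered by the bundles
induced from the weights
$(\alpha_1+m+4,\alpha_2+m+4,-\beta_2,-\beta_1)$, with multiplicities
$K_{\alpha\beta}$.  These weights are dominant, so Kempf's vanishing
theorem \cite[II.4.5]{Jan} applies.  Adding $b-2$ to each entry gives
$\lambda(\alpha,\beta)$, whose size is the number of boxes of $D$.
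\end{proof}

\begin{theorem}\label{thm:four}
For $n=4$ and any $N\geq4$, the family of all nonempty subsets has a
model.  Properties \textup{(a)--(d)} hold on $X_{n,r}$ for $n\leq4$.
For a diagram with four rows, the factors of a good filtration of $S_D$
are indexed by the same partitions for all $N\geq4$.
\end{theorem}

\begin{proof}
First let $N=4$.  By Proposition~\ref{prop:linkage}(i), the Koszul
complex of $\sigma$ resolves $\cO_Z$.  By the K\"unneth formula,
\begin{equation}\label{eq:push}
R\pi_*(\cO_Z\otimes L_D)=L_{D'}\otimes\bigotimes_I\cA_I,
\end{equation}
where $\cA_I$ is the following complex in degrees $-1$ and $0$:
\[
\ell_{k|ij}\otimes\Sym^{b_I-1}(W/x_{ij})\longrightarrow
\Sym^{b_I}(W/x_{ij}).
\]
By \eqref{eq:sym}, the cone of $\Sym^{b_I}W\otimes\cO\to\cA_I$ is an
extension of the objects
\begin{equation}\label{eq:terms}
\begin{aligned}
&\Wedge^hx_{ij}\otimes\Sym^{b_I-h}W\,[h], &&h=1,2,\\
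&\ell_{k|ij}\otimes\Wedge^hx_{ij}\otimes\Sym^{b_I-h-1}W\,[h+1],
&&h=0,1,2.
\end{aligned}
\end{equation}
These lie in $\cC$, so we have a presentation.  Take the tensor product
of these four presentations and that of $L_{D'}$.
Proposition~\ref{prop:presentation} shows that $H^i(Z,L_D)=0$ for
$i>0$, and that the second map in
\[
M_D\to M_{D'}\otimes\bigotimes_I\Sym^{b_I}W\to H^0(Z,L_D)\to H^0(Y,L_D)
\]
is a good surjection.  The first map is a good surjection by
\ref{ss:good}.  By Lemma~\ref{lem:K} and the exact sequence
$0\to\cK\to\cO_Z\to\cO_Y\to0$, so is the third, and $H^i(Y,L_D)=0$ for
$i>0$.  Thus $Y$ is a model.

Now let $N>4$, and allow columns of size $4$.  Let $U_4$ be the
tautological bundle on $\Gr(4,W)$, and let $\widehat Y\to\Gr(4,W)$ be
the associated bundle with fiber $Y$.  By the case $N=4$, the derived
direct image of $L_D$ is $S_D(U_4^*)$.  Both this bundle and the kernel
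of $M_D(U_4^*)\to S_D(U_4^*)$ are filtered by bundles
$\nabla_\lambda(U_4^*)$.  By Kempf's theorem,
$\RG(\nabla_\lambda(U_4^*))=\nabla_\lambda(V)$ whenever $\lambda$ has
at most four parts.  So $L_D$ has no higher cohomology on $\widehat Y$,
its sections have the asserted filtration, and
$H^0(M_D(U_4^*))\to H^0(\widehat Y,L_D)$ is a good surjection.

The functor $M_D$ has a natural filtration by functors $\nabla_\lambda$,
by the Cauchy formula \cite[III.1]{ABW}.  On each factor, the map
$M_D(V)\to H^0(M_D(U_4^*))$ either is an isomorphism or has zero
target.  Hence it too is a good surjection, and $\widehat Y$ is a
model.  Proposition~\ref{prop:model} now gives (a)--(d) for
$n\leq4\leq N$.  If $N\leq3$, they follow from
Theorem~\ref{thm:graphs}.
\end{proof}

\begin{corollary}\label{cor:BGS}
Let $\widetilde X$ be the space of complete tetrahedra over $\bbC$,
with special position divisors $Y_I$ as in \cite{BGS2}.  If $m_I\geq0$
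for all $I$, then $\cO(\sum m_IY_I)$ has no higher cohomology.  Its
space of sections is $S_D$, where $D$ has $m_I$ columns equal to $I$.
\end{corollary}

\begin{proof}
This bundle is the pull-back of $L_D$ from $X_{4,3}$, which has
rational singularities.
\end{proof}

\section{Characters}\label{s:characters}

\subsection{Euler characteristics on $F$}
Let $z_1,\dots,z_N$ be the characters of the diagonal torus of $\GL(V)$
on $V$.  For arbitrary integers $d_i$ and $p_S$, let $\chi(d;p)$ be the
equivariant Euler characteristic of
$\bigotimes\ell_i^{-d_i}\otimes\cO(-\sum p_SE_S)$ on $F$.

We need some notation.  For $q\in\mathbb Z$, put
\[
h_q(y_1,\dots,y_c)=\sum_i\frac{y_i^q}{\prod_{j\neq i}(1-y_j/y_i)} .
\]
This Laurent polynomial is the Euler characteristic of $\cO(q)$ on
$\bbP^{c-1}$.  For $q\geq0$ it is the complete symmetric polynomial.
Let $\Omega_i^k$ be the list of the $z_j/z_i$ with $j\neq i$, each
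repeated $k$ times.  If $p<0$, the symbol $\sum_{q=0}^{p-1}$ stands for
$-\sum_{q=p}^{-1}$.

Let $\cT$ be a nested family of subsets of size at least $2$.  Its
\emph{blocks} are its maximal members and the singletons that lie in no
member.  For $S\in\cT$, let $\nu_S$ be the size of $S$ after each
member of $\cT$ properly contained in $S$ is collapsed to a point.

\begin{proposition}\label{prop:chi}
We have
\[
\chi(d;p)=\sum_{\cT}(-1)^{|\cT|}\sum_{(q_S)}\ \prod_{R}\
\sum_{i=1}^N\frac{z_i^{d(R)}\prod_{S\in\cT,\,S\subset R}
h_{q_S}(\Omega_i^{\nu_S-1})}{\prod_{j\neq i}(1-z_j/z_i)} .
\]
Here $\cT$ runs over the nested families, including the empty one, and
$R$ runs over the blocks of $\cT$.  For $S\in\cT$, the index $q_S$ runs
from $0$ to $p_S-1-\sum q_{S'}$, the sum being over the members
$S'\subsetneq S$ of $\cT$.  The summations for smaller sets are the
outer ones.
\end{proposition}

\begin{proof}
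In the situation of Lemma~\ref{lem:center}, we have
\[
[\cO(-p_SE_S)]=[\cO]-\sum_{q=0}^{p_S-1}[\cO_{E_S}(-qE_S)]
\]
in equivariant $K$-theory.  Push this forward to $P_{\cS^-}$.  The
$q$th summand becomes the class $h_q(N_C^*)$ on $C=P_{\cS/S}$.  This is
$h_q$ of $|S|-1$ copies of the cotangent bundle of $P$, twisted by
$\cO(q\sum_{T\supsetneq S}E_{T/S})$.  The twist replaces $p_T$ by
$p_T-q$ for all $T\supsetneq S$.

Repeat this step, taking the sets in order of increasing size.  The
sets at which we pass to the center form a nested family $\cT$.  The
process ends on a product of copies of $P$, one for each block of
$\cT$.  The fixed point formula on each copy gives the result.
\end{proof}

\subsection{The character formula}
Suppose $D$ has four rows, and use the notation of \ref{ss:cohomology}.
Let $d$ and $e$ be attached to $D'$ as in \eqref{eq:LD}.  Let $J=(J_I)$
be a choice of a subset $J_I$ of each triple $I$, and put
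\[
u^J_k=\#\{I\mid k\in J_I\},\qquad
p^J_S=\#\{(I,k)\mid k\in J_I\cap S,\ k\neq\min(I\cap S)\}.
\]

\begin{theorem}\label{thm:character}
If the columns of $D$ have size at most $2$, then $\ch S_D=\chi(d;e)$.
If $D$ has four rows and no column of size $4$, then for $N=4$
\begin{multline*}
\ch S_D=(z_1z_2z_3z_4)^b\sum_J\chi(d-u^J;e-p^J)
\prod_I(-1)^{|J_I|}h_{b_I-|J_I|}(z_1^{-1},\dots,z_4^{-1})\\
-\sum_{\alpha,\beta}K_{\alpha\beta}\,s_{\lambda(\alpha,\beta)} .
\end{multline*}
Each column of size $4$ multiplies this by $z_1z_2z_3z_4$.  The
expansion of the result in Schur functions gives $\ch S_D$ for all
$N\geq 4$.
\end{theorem}

\begin{proof}
The first statement follows from Theorem~\ref{thm:graphs}.  For four
rows, Theorem~\ref{thm:four} gives
$\ch S_D=\chi(Z,L_D)-\chi(B',\cK\otimes L_D)$, and Lemma~\ref{lem:K}
computes the second term.  By \eqref{eq:terms} and \eqref{eq:line},
\[
[\cA_I]=\sum_{J_I\subset I}(-1)^{|J_I|}\,[\Sym^{b_I-|J_I|}W]
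\prod_{k\in J_I}[\ell_{k|\{i\in I\,:\,i<k\}}].
\]
Substitute this in \eqref{eq:push}.  The factor $(z_1z_2z_3z_4)^b$
appears because $(\det x_I)^{-1}=H_I\otimes\det V$ for the group
$\GL(V)$.  The last statement is part of Theorem~\ref{thm:four}.
\end{proof}

As an example, take $D=(12,13,23)$ and $N=3$.  The empty family, the
pairs, the triple, and the families with two members contribute $216$,
$-270$, $-189$, and $270$ to the dimension.  The total is $27$, as it
must be for three arbitrary lines in a plane.  The correction term for
tetrahedra first appears when $D$ consists of the four vertices and the
four planes, where it equals $s_{(6,6,2,2)}$.

\begin{corollary}\label{cor:specht}
Suppose that $D$ or its transpose has at most four rows, or has at most
two boxes in each column.  Then the Specht module of $D$ has a
filtration by Specht modules of partitions, with multiplicities
independent of $\Bbbk$.
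\end{corollary}

\begin{proof}
Let $D$ have $k$ boxes, and take $N$ large.  The Specht module of $D$
is the weight space of $S_D$ of weight $(1^k)$.  Taking a weight space
is exact, so a good filtration gives a Specht series.  Transposing a
diagram dualizes its Specht module and twists it by the sign character.
This applies to Young diagrams as well, so it preserves Specht series.
\end{proof}

\section{Five vertices}\label{s:five}

\subsection{The diagram}
Let $H=\{12,23,34,14,15,25\}$.  For $e\in H$, write $\bar e$ for the
complementary triple in $\sets5$.  Let $D$ be the diagram with columns
$\{1\},\dots,\{4\}$ and $\bar e$, $e\in H$.  This is the diagram in the
introduction.  We write $kD$ for the diagram in which each column is
repeated $k$ times.

\begin{theorem}\label{thm:five}
The variety $X_D$ is not normal.  If $n\geq5$ and $r\geq3$, then
$S_{kD}$ is a proper subspace of $H^0(X_{n,r},L_{kD})$ for all large
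$k$.
\end{theorem}

Let $D^+$ be obtained by adding the column $\{5\}$.  The projection
$f\colon X_{D^+}\to X_D$ is birational, because
$x_5=x_{345}\cap x_{125}$ for a nondegenerate simplex.  We will find a
disconnected fiber of $f$.  By Zariski's main theorem, it follows that
$f_*\cO\neq\cO$ and that $X_D$ is not normal.  For large $k$ we then
have
\[
S_{kD}\subset H^0(X_D,L_D^k)\subsetneq H^0(X_{D^+},L_D^k)
\subset H^0(X_{n,r},L_D^k),
\]
which proves the theorem.

\subsection{A relation among slopes}
Choose a basis $w_1,\dots,w_N$ of $W$, and write
$x_i=(1:\xi_i:\eta_i:\zeta_i:\cdots)$ and $\xi_{ij}=\xi_i-\xi_j$.
Define the \emph{slope} of a plane to be the ratio $p_{124}/p_{123}$ of
Pl\"ucker coordinates.  This function is regular at the plane
$\Pi(m)=\langle w_1,w_2,w_3+mw_4\rangle$, where its value is $m$.

Suppose that $\xi_1,\dots,\xi_5$ are distinct.  By a \emph{form} we
mean a linear combination $Q(x,y)$ of $1$, $x+y$, and $xy$, and we put
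$Q_{ij}=Q(\xi_i,\xi_j)$.  Each $\eta\in\Bbbk^5$ gives a form
\[
Q^\eta(x,y)=\sum_{k=1}^5\eta_k\,
\frac{(\xi_k-x)(\xi_k-y)}{\prod_{l\neq k}\xi_{kl}} ,
\]
and by Vandermonde's determinant every form arises in this way.  The
number $Q^\eta_e$ is the second divided difference of $\eta$ on the
triple $\bar e$.  So the plane $x_{\bar e}$ has slope
$Q^\zeta_e/Q^\eta_e$.

The values $Q_{12},Q_{23},Q_{14}$ of a form can be prescribed freely.
They determine the other three by the identities
\begin{gather*}
\xi_{24}Q_{15}=\xi_{54}Q_{12}-\xi_{52}Q_{14},\qquad
\xi_{13}Q_{25}=\xi_{53}Q_{12}-\xi_{51}Q_{23},\\
\xi_{21}Q_{34}=\xi_{34}Q_{12}+\xi_{41}Q_{23}+\xi_{23}Q_{14},
\end{gather*}
which one checks on $1$, $x+y$, and $xy$.  Hence, given $Q$ and numbers
$m_e$, there is a form $Q'$ with $Q'_e=m_eQ_e$ for all $e\in H$ if and
only if
\begin{equation}\label{eq:system}
\begin{gathered}
\xi_{54}(m_{12}-m_{15})Q_{12}=\xi_{52}(m_{14}-m_{15})Q_{14},\\
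\xi_{53}(m_{12}-m_{25})Q_{12}=\xi_{51}(m_{23}-m_{25})Q_{23},\\
\xi_{34}(m_{12}-m_{34})Q_{12}+\xi_{41}(m_{23}-m_{34})Q_{23}
+\xi_{23}(m_{14}-m_{34})Q_{14}=0.
\end{gathered}
\end{equation}
Let $R(\xi,m)$ be the determinant of this linear system.  If $m_e$ is
the slope of $x_{\bar e}$, then $R$ vanishes on a dense open subset of
$X_{D^+}$.  It therefore vanishes at every point of $X_{D^+}$ where the
$\xi_i$ and the six slopes are regular.

\subsection{A disconnected fiber}
Fix distinct $\xi_1,\dots,\xi_4$ and distinct $m_{12},m_{23},m_{14}$,
and then choose general $m_{15}$ and $m_{25}$.  If $Q_{12}=1$, the
first two equations of \eqref{eq:system} give
\[
Q_{23}=\kappa\,\frac{\xi_{53}}{\xi_{51}},\quad
Q_{14}=\kappa'\,\frac{\xi_{54}}{\xi_{52}},\qquad\text{where}\quad
\kappa=\frac{m_{12}-m_{25}}{m_{23}-m_{25}},\quad
\kappa'=\frac{m_{12}-m_{15}}{m_{14}-m_{15}} .
\]
The third equation becomes $m_{34}=\psi(\xi_5)$, where
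\[
\psi=\frac{m_{12}\xi_{34}+m_{23}\xi_{41}Q_{23}+m_{14}\xi_{23}Q_{14}}
{\xi_{34}+\xi_{41}Q_{23}+\xi_{23}Q_{14}} .
\]
The map $\xi_5\mapsto(1:\xi_{53}/\xi_{51}:\xi_{54}/\xi_{52})$
parameterizes a smooth conic, and $\psi$ is the projection of this
conic from the point
\[
\Bigl(\frac{m_{23}-m_{14}}{\xi_{34}}:
\frac{m_{14}-m_{12}}{\kappa\,\xi_{41}}:
\frac{m_{12}-m_{23}}{\kappa'\,\xi_{23}}\Bigr).
\]
This point is general, because $\kappa$ and $\kappa'$ are.  So $\psi$
is separable of degree $2$, in every characteristic.  Choose $m_{34}$
general.  Then $R$ is a nonzero polynomial in $\xi_5$, and
$\psi(\xi_5)=m_{34}$ has two distinct solutions, both different from
$\xi_1,\dots,\xi_4$ and $\infty$.

Take either solution, and let $Q$ and $Q'$ be the corresponding forms.
All six $Q_e$ are nonzero.  Indeed, $\xi_{21}Q_{34}$ is the denominator
of $\psi$, and
\[
\xi_{24}Q_{15}=\xi_{54}(1-\kappa'),\qquad
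\xi_{13}Q_{25}=\xi_{53}(1-\kappa).
\]
Choose $\eta$ and $\zeta$ with $Q^\eta=Q$ and $Q^\zeta=Q'$, and put
\[
x_i(t)=(1:\xi_i:t\eta_i:t\zeta_i:0:\dots:0).
\]
For $t\neq0$, each triple $\bar e$ spans a plane, and this plane
contains $w_3+m_ew_4$.  So we have a curve in $X_{D^+}$.  Its limit at
$t=0$ is the point with
\[
x_i=(1:\xi_i:0:\dots:0),\qquad x_{\bar e}=\Pi(m_e).
\]

The two solutions thus give two points in a single fiber of $f$.  A
point of this fiber is determined by $x_5$, which lies on the line
$\Pi(m_{12})\cap\Pi(m_{23})=\langle w_1,w_2\rangle$.  Either $x_5$ is
the point at infinity of this line, or its coordinate $\xi_5$ is a root
of $R$.  Hence the fiber is finite and has at least two points.  This
completes the proof of Theorem~\ref{thm:five}.

\end{document}
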